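\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\tilde e}
\newcommand{\f}{\tilde f}
\newcommand{\Pl}{\mathrm{Pl}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\pair}[2]{\langle #1,\alpha_{#2}^\vee\rangle}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\nf}{nf}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Crystal monoids of all finite types]{Rewriting systems and biautomatic structures for the crystal monoids of all finite-dimensional representations}
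\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cain, Gray and Malheiro proved that the plactic monoids of types $A_n$, $B_n$, $C_n$, $D_n$ and $G_2$ have finite complete rewriting systems and are biautomatic. We prove this for the crystal monoid of every finite-dimensional representation of every connected complex reductive group. In particular it holds in types $E_6$, $E_7$, $E_8$ and $F_4$. The proof does not depend on the type. Each rewriting rule replaces two letters by at most two letters, and the irreducible words are geodesic and form the biautomatic structure. We deduce that the Dehn function is at most quadratic, and we improve the known quadratic time bound for the word problem to a linear one. Finally, we show that the theorem does not extend to abstract crystals: there is a finite seminormal crystal with two edge labels whose monoid is neither finitely presented nor automatic.
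\end{abstract}

\maketitle

\section{Introduction}

The plactic monoid turns the set of semistandard Young tableaux into a monoid, with multiplication given by Schensted insertion \cite{Sch}. Knuth \cite{Knu} found its defining relations, and Lascoux and Sch\"utzenberger \cite{LS} developed it into a basic tool of algebraic combinatorics.

Kashiwara's crystal bases \cite{Kas91} place this monoid in a large family. The crystal of a representation is a finite labelled graph $X$, and words over $X$ are the vertices of the crystals of the tensor powers. Identifying words that correspond under an isomorphism of connected components gives the \emph{crystal monoid} $\Pl(X)$. The natural representation of $\mathrm{GL}_n$ gives the classical plactic monoid. The vector representations of types $B_n$, $C_n$, $D_n$ and the seven-dimensional representation of $G_2$ give the monoids studied by Lecouvey \cite{Lec}. Littelmann \cite{Lit96} constructed a plactic monoid for each semisimple Lie algebra by means of his path model, and obtained finite presentations.

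Finite complete rewriting systems and automatic structures are two standard means of computing in a monoid. Cain, Gray and Malheiro constructed both for the classical plactic monoid \cite{CGM15}, and then for types $B_n$, $C_n$, $D_n$ and $G_2$ \cite{CGM19}. It follows that these monoids have word problem soluble in quadratic time. Their proofs use the tableaux of each type. The paper \cite{CGM19} also defines the crystal monoid of an abstract crystal basis, and raises the problem of how far the two constructions extend.

We show that they extend to all crystals of finite-dimensional representations. Let $X$ be the crystal of any such representation, reducible or not, of any connected complex reductive group. We prove that, for a suitable $N$, the elements of $\Pl(X)$ of length at most $N$ are the generators of a finite complete rewriting system in which every rule replaces two letters by at most two letters (Theorem~\ref{thm:rewriting}). The irreducible words form a biautomatic structure (Theorem~\ref{thm:biautomatic}). As far as we know, biautomaticity is new even for the smallest representations of $E_6$, $E_7$, $E_8$ and $F_4$. The Dehn function is at most quadratic, and is exactly quadratic for every non-trivial representation of a simple group of rank at least two (Corollary~\ref{cor:dehn}). The word problem is soluble in linear time (Theorem~\ref{thm:linear}). We give no explicit value for $N$, so for the five families above the column generators of \cite{CGM19} remain the more concrete choice.

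One might hope for the same conclusions for every finite crystal basis. This is false, even for bases that satisfy Kashiwara's axioms for a root system of finite type. We construct a seminormal crystal of type $A_1\times A_1$ whose monoid is neither finitely presented nor automatic (Theorem~\ref{thm:counter}).

Here is an outline of the method. Each element of $\Pl(X)$ has a \emph{shape}, the highest weight of its component. Each decomposition of the shape as a sum of shapes gives a unique factorization of the element. A normal form for $\Pl(X)$ therefore comes from a normal form for the commutative monoid of shapes. We choose the latter so that every factor involves all the fundamental weights that occur in later factors. This makes it possible to recognize normal words by looking at adjacent letters, which yields the rewriting system. Next we show that multiplication by a generator affects only a factor of bounded shape. Moving this factor through the word takes one pass of a transducer for left-multiplication and two passes for right-multiplication, which yields biautomaticity.

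The closest earlier work, apart from \cite{CGM19,Lit96}, is due to Hage. The paper \cite{HagC} gives a finite complete rewriting system in type $C_n$. The preprint \cite{HagS} states that rules on pairs of fundamental columns give one for Littelmann's monoid in every semisimple type. It does not treat other representations or automaticity. Moreover, in type $D_4$ the rules defined there leave two irreducible words for one element (Example~\ref{ex:d4}), and we make no use of that statement. When the group is a torus the monoid is commutative, and rewriting systems and automatic structures go back to Diekert \cite{Die} and Cain \cite{Cai} respectively.

Several ideas below are borrowed. Factorization through Cartan components underlies the higher-rank graphs of Matassa and Yuncken \cite{MY}. Alqady, He and Tubbenhauer \cite{AHT} use the stabilization of tensor products with a fixed crystal, and study when adjacent factors detect the Cartan component; compare Section~\ref{sec:lemmata}. Passing to large generators to obtain quadratic relations follows Eisenbud, Reeves and Totaro \cite{ERT}, and our head map is modelled on Garside theory and quadratic normalization \cite{DG}. The linear-time algorithm is a discrete form of the Pitman transforms of Biane, Bougerol and O'Connell \cite{BBO}.

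\section{Crystals and plactic monoids}

\subsection{Notation}

We write $\N=\{0,1,2,\dots\}$. For $a\in\Z^m$ put $|a|=\sum_i|a_i|$, and let $\le$ be the coordinatewise order on $\Z^m$. The length of a word $u$ is also written $|u|$.

Throughout, $G$ is a connected complex reductive group. It has weight lattice $P$, simple roots $\alpha_i$ and simple coroots $\alpha_i^\vee$ for $i\in I$, and longest Weyl group element $w_0$. For weights, $\lambda\le\mu$ means that $\mu-\lambda$ is a sum of simple roots. The \emph{support} of a dominant weight $\lambda$ is $\supp\lambda=\{i\in I:\pair{\lambda}{i}>0\}$.

\subsection{Crystal graphs and crystal monoids}

We use the conventions of \cite[\S~2]{CGM19}. A \emph{crystal basis} is a finite directed graph $X$ with edges labelled by $I$, in which the edges with any one label form disjoint paths. An edge $x\xrightarrow{i}y$ is recorded as $\f_ix=y$ and $\e_iy=x$. Let $\epsilon_i(x)$ and $\varphi_i(x)$ be the numbers of times that $\e_i$ and $\f_i$ can be applied to $x$.

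These \emph{Kashiwara operators} extend to words. Replace each letter $x$ of $u\in X^*$ by ${-}^{\epsilon_i(x)}{+}^{\varphi_i(x)}$; the result is the \emph{$i$-signature} of $u$. Delete factors ${+}{-}$ until ${-}^{\epsilon_i(u)}{+}^{\varphi_i(u)}$ remains. Then $\e_i$ acts on the letter that supplied the last surviving $-$, and $\f_i$ acts on the letter that supplied the first surviving $+$. An operator is undefined if there is no such sign. So each operator acts on a product $uv$ by acting on one factor, $\f_i$ acts on $u$ exactly when $\varphi_i(u)>\epsilon_i(v)$, and
\begin{equation}\label{eq:tensor}
\begin{aligned}
\epsilon_i(uv)&=\epsilon_i(u)+\max\{0,\epsilon_i(v)-\varphi_i(u)\},\\
\varphi_i(uv)&=\varphi_i(v)+\max\{0,\varphi_i(u)-\epsilon_i(v)\}.
\end{aligned}
\end{equation}
The resulting graph on $X^*$ is the \emph{crystal graph}.

A crystal basis with a map $\wt:X\to P$ is \emph{seminormal} if $\wt(\f_ix)=\wt(x)-\alpha_i$ whenever $\f_ix$ is defined, and $\varphi_i(x)-\epsilon_i(x)=\pair{\wt x}{i}$ always. Weights extend additively to words, and the same identities then hold for words. Write $u\sim v$ if some isomorphism between components of the crystal graph, preserving labels and weights, sends $u$ to $v$. This is a congruence \cite[\S~2.4]{CGM19}, and $\Pl(X)=X^*/{\sim}$.

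\subsection{Normal crystals}

Let $B(\lambda)$ be the crystal of the irreducible representation of highest weight $\lambda$. A crystal basis is \emph{normal} if it is the crystal of a finite-dimensional representation, that is, a finite disjoint union of crystals $B(\lambda)$. We use the following standard facts; see \cite{BS,HK}.

The crystal $B(\lambda)$ is finite, connected and seminormal. It has exactly one \emph{highest-weight} vertex $b_\lambda^+$, on which no $\e_i$ is defined, and exactly one \emph{lowest-weight} vertex $b_\lambda^-$, on which no $\f_i$ is defined. Their weights are $\lambda$ and $w_0\lambda$. Every vertex is obtained from $b^+_\lambda$ by operators $\f_i$, and from $b^-_\lambda$ by operators $\e_i$. Tensor products of normal crystals, formed by the signature rule, are normal and decompose in the same way as the corresponding representations.

Until the end of Section~\ref{sec:building}, $X$ is a normal crystal basis and $M=\Pl(X)$.

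\subsection{Shapes and Cartan products}

The \emph{shape} $\sh(u)$ of a word is the weight $\lambda$ for which its component is isomorphic to $B(\lambda)$. The isomorphism is unique, so we may identify
\[
M=\bigsqcup_{\lambda\in S}B(\lambda),
\]
where $S$ is the set of shapes of words. For $p_1,\dots,p_k\in M$, multiplication maps the component of $p_1\otimes\dots\otimes p_k$ isomorphically onto $B(\sh(p_1\cdots p_k))$. A Kashiwara operator acts on any block of consecutive factors either trivially or as that operator. Hence \emph{moving within a component does not change the shape of any product of consecutive factors}.

Call the product $p_1\cdots p_k$ \emph{Cartan} if its shape is $\sh(p_1)+\dots+\sh(p_k)$. For example, $b_\lambda^+b_\mu^+=b^+_{\lambda+\mu}$ is Cartan, so $S$ is a submonoid of $P$. The only element of shape $0$ is the identity $1$.

\begin{lemma}\label{lem:cartan}
\leavevmode
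\begin{enumerate}
\item $\sh(p_1\cdots p_k)\le\sh(p_1)+\dots+\sh(p_k)$.
\item If $\sh(g)=\mu_1+\dots+\mu_k$ with each $\mu_j\in S$, there is a unique factorization $g=p_1\cdots p_k$ with $\sh(p_j)=\mu_j$ for all $j$.
\item Group the factors of a product into consecutive blocks. The product is Cartan if and only if each block is Cartan and the product of the blocks is Cartan.
\item For fixed $x\in M$, the differences $\sh(gx)-\sh(g)$ and $\sh(xg)-\sh(g)$ take finitely many values as $g$ ranges over $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every vertex of $B(\mu_1)\otimes\dots\otimes B(\mu_k)$ has weight at most $\mu=\sum\mu_j$, with equality only for $b^+_{\mu_1}\otimes\dots\otimes b^+_{\mu_k}$. This gives (1). It also shows that exactly one component is isomorphic to $B(\mu)$, which gives (2). Part (3) follows from (1).

By \eqref{eq:tensor}, the highest-weight vertex in the component of $g\otimes x$ has the form $b^+_{\sh g}\otimes y$ with $y\in B(\sh x)$. So $\sh(gx)-\sh(g)=\wt y$. Similarly, the lowest-weight vertex in the component of $x\otimes g$ has the form $y\otimes b^-_{\sh g}$, and then $\sh(xg)-\sh(g)=w_0\wt y$. This proves (4).
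\end{proof}

\section{Basic lemmata on Cartan products}\label{sec:lemmata}

Three lemmata take the place of the calculations with tableaux in \cite{CGM19}. The first is used for the rewriting system, and the other two for biautomaticity.

\begin{lemma}\label{lem:nested}
Suppose that, for each $j<k$, the product $p_jp_{j+1}$ is Cartan and $\supp\sh(p_{j+1})\subseteq\supp\sh(p_j)$. Then $p_1\cdots p_k$ is Cartan.
\end{lemma}

\begin{proof}
Put $\mu_j=\sh(p_j)$. We may assume that $p_1\otimes\dots\otimes p_k$ has highest weight, so that $p_1=b^+_{\mu_1}$. It suffices to show that $p_j=b^+_{\mu_j}$ implies $p_{j+1}=b^+_{\mu_{j+1}}$.

As $p_jp_{j+1}$ is Cartan, $p_j\otimes p_{j+1}$ is obtained from $b^+_{\mu_j}\otimes b^+_{\mu_{j+1}}$ by a sequence of operators $\f_i$. None of them acts on the first factor, whose weight is unchanged. Suppose the sequence is not empty, and let $\f_i$ be applied first. Since it acts on the second factor, $\pair{\mu_j}{i}=\varphi_i(b^+_{\mu_j})\le\epsilon_i(b^+_{\mu_{j+1}})=0$ and $\pair{\mu_{j+1}}{i}=\varphi_i(b^+_{\mu_{j+1}})>0$. This contradicts the hypothesis on supports.
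\end{proof}

The hypothesis on supports cannot be omitted.

\begin{example}\label{ex:d4}
In type $D_4$, let $0$ be the central node and let $i,j,k$ be the other nodes in any order. Write $h_i,h_j,h_k$ for the highest-weight vertices of the fundamental crystals $B(\omega_i),B(\omega_j),B(\omega_k)$, and put $z=\f_i\f_0\f_kh_k$. Then $h_j\otimes z=\f_i\f_0\f_k(h_j\otimes h_k)$, so both $h_ih_j$ and $h_jz$ are Cartan. The vertex $z$ lies in a minuscule crystal and has weight $\omega_j-\omega_i$. So $\epsilon_i(z)=1$ and $\epsilon_l(z)=0$ for $l\ne i$. Thus $h_i\otimes h_j\otimes z$ has highest weight, and its weight is $2\omega_j$. Therefore
\[
h_ih_jz=h_jh_j .
\]
If the fundamental weights are enumerated with $\omega_i,\omega_j,\omega_k$ in this order, every adjacent pair in either word is a standard tableau. So both words are irreducible for the rules of \cite[\S~3.2]{HagS}.
\end{example}

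\begin{lemma}\label{lem:absorb}
Let $p,q,x\in M$, and let $C$ be an upper bound for all $\epsilon_i$ and $\varphi_i$ on $B(\sh x)$. Suppose that $\pair{\sh q}{i}\ge C$ for all $i\in\supp\sh(p)$.
\begin{enumerate}
\item If $pq$ is Cartan, then $\sh(pqx)=\sh(p)+\sh(qx)$.
\item If $qp$ is Cartan, then $\sh(xqp)=\sh(xq)+\sh(p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\mu=\sh p$ and $\lambda=\sh q$. By hypothesis,
\begin{equation}\label{eq:min}
\min\{C,\pair{\lambda+\mu}{i}\}\le\pair{\lambda}{i}\qquad\text{for all }i\in I.
\end{equation}

(1) We may assume that $p\otimes q\otimes x$ has highest weight. Then $p\otimes q$ has highest weight and is Cartan, so it equals $b_\mu^+\otimes b_\lambda^+$. By \eqref{eq:tensor}, $\epsilon_i(x)\le\pair{\lambda+\mu}{i}$. So \eqref{eq:min} gives $\epsilon_i(x)\le\pair{\lambda}{i}=\varphi_i(q)$ for all $i$. Hence $q\otimes x$ has highest weight, and $\sh(pqx)=\mu+\lambda+\wt x=\mu+\sh(qx)$.

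(2) We may assume that $x\otimes q\otimes p$ has lowest weight. Then $q\otimes p=b^-_\lambda\otimes b^-_\mu$. Define $i^*$ by $\alpha_{i^*}=-w_0\alpha_i$, so that $\epsilon_i(b^-_\nu)=\pair{\nu}{i^*}$ for every $\nu$. By \eqref{eq:tensor}, $\varphi_i(x)\le\pair{\lambda+\mu}{i^*}$. So \eqref{eq:min} gives $\varphi_i(x)\le\epsilon_i(q)$ for all $i$. Hence $x\otimes q$ has lowest weight, and $w_0\sh(xqp)=w_0\sh(xq)+w_0\mu$.
\end{proof}

\begin{lemma}\label{lem:ladder}
Let $y_0y_1\cdots y_n=z_1\cdots z_nz_{n+1}$ be two Cartan factorizations of an element $g$. Suppose that
\[
\kappa_j=\sh(y_0\cdots y_j)-\sh(z_1\cdots z_j)\in S\qquad(0\le j\le n).
\]
Then there are $s_0,\dots,s_n\in M$ with $\sh(s_j)=\kappa_j$, $s_0=y_0$, $s_n=z_{n+1}$, and $s_{j-1}y_j=z_js_j$ for $1\le j\le n$.
\end{lemma}

\begin{proof}
We use parts (2) and (3) of Lemma~\ref{lem:cartan}. Factor $y_0\cdots y_j=z's_j$ with $\sh(z')=\sh(z_1\cdots z_j)$ and $\sh(s_j)=\kappa_j$. Then $g=z's_jy_{j+1}\cdots y_n$ is Cartan, so uniqueness gives $z'=z_1\cdots z_j$. Uniqueness also gives $s_0=y_0$ and $s_n=z_{n+1}$. Finally,
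\[
(z_1\cdots z_{j-1})(s_{j-1}y_j)=y_0\cdots y_j=(z_1\cdots z_{j-1})(z_js_j)
\]
are Cartan factorizations with the same shapes. Hence $s_{j-1}y_j=z_js_j$.
\end{proof}

\section{Normal forms}\label{sec:normal}

\subsection{The monoid of shapes}

Let $S_k$ be the set of shapes of words over $X$ of length at most $k$. An element $g\in M$ is represented by such a word if and only if $\sh(g)\in S_k$.

We use the following theorem of Had\v{z}iev \cite[Theorem~9.4]{Gro}. If $G$ acts rationally on a finitely generated commutative $\C$-algebra $R$, and $U$ is a maximal unipotent subgroup of $G$, then the algebra of invariants $R^U$ is finitely generated. The next lemma is a standard consequence.

\begin{lemma}\label{lem:veronese}
There is $d\ge1$ such that, for every $k\geq1$, the set $S_{kd}$ consists of the sums of $k$ elements of $S_d$.
\end{lemma}

\begin{proof}
Let $V$ be the representation with crystal $X\sqcup B(0)$. Then $S_k$ is the set of highest weights of the constituents of $V^{\otimes k}$. Let $R$ be the symmetric algebra of $V\otimes\C^{\dim V}$. By Schur--Weyl duality and the Cauchy formula, $V^{\otimes k}$ and the degree $k$ part of $R$ are sums of the same Schur functors of $V$, with positive multiplicities. So they have the same constituents. The domain $R^U$ is generated by finitely many homogeneous weight vectors. Therefore the monoid $\{(\lambda,k):\lambda\in S_k\}$, graded by $k$, is generated by finitely many elements $\gamma_1,\dots,\gamma_t$ of positive degree.

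Let $l$ be a common multiple of their degrees, and put $d=tl$. Write an element of degree $kd$, where $k\ge2$, as a sum of generators. Group the copies of each $\gamma_j$ into as many packets of degree $l$ as possible. The copies left over have total degree less than $d$, so there are at least $t$ packets. Any $t$ of them sum to an element of degree $d$, and what remains has degree $(k-1)d$. By induction, every element of $S_{kd}$ is a sum of $k$ elements of $S_d$. The converse is clear.
\end{proof}

Fix such a $d$ and write $S_d=\{\lambda_1,\dots,\lambda_m\}$. The homomorphism
\[
\pi:\N^m\to S,\qquad \pi(a)=\textstyle\sum_i a_i\lambda_i,
\]
is surjective. Let $\prec$ be the order on $\N^m$ that compares first by $|a|$ and then lexicographically. It is a well-order compatible with addition. Let $\st(\lambda)$ be the $\prec$-least element of $\pi^{-1}(\lambda)$, and call the vectors $\st(\lambda)$ \emph{standard}. For $g\in M$ write $\st(g)=\st(\sh g)$.

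By Lemma~\ref{lem:veronese}, $|\st(g)|\le k$ if and only if $g$ is represented by a word of length at most $kd$. Hence
\begin{equation}\label{eq:subadd}
|\st(gh)|\le|\st(g)|+|\st(h)|.
\end{equation}

If $a$ is standard and $0\le b\le a$, then $b$ is standard, because $\prec$ is compatible with addition. By Dickson's lemma, there are finitely many non-standard vectors that are minimal for $\le$. Fix $E\ge1$ bounding all their coordinates.

\begin{lemma}\label{lem:proximity}
For each $\nu\in P$, the difference $\st(\lambda+\nu)-\st(\lambda)$ takes finitely many values as $\lambda$ ranges over the weights with $\lambda,\lambda+\nu\in S$.
\end{lemma}

\begin{proof}
Subtracting the coordinatewise minimum from both vectors gives standard vectors $a,a'$ with no non-zero coordinate in common and with $\pi(a')-\pi(a)=\nu$. It suffices to show that there are finitely many such pairs. If not, Dickson's lemma gives two distinct pairs with $a\le b$ and $a'\le b'$. Then $b-a$ and $b'-a'$ are standard and have the same image under $\pi$, so they are equal. They have no non-zero coordinate in common, so both are zero. This is a contradiction.
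\end{proof}

\subsection{Heads and tails}

Put $K=mE$. The \emph{diagram} of $a\in\N^m$ is the set of \emph{cells} $(j,i)$ with $1\le i\le m$ and $1\le j\le a_i$. Order cells lexicographically, so that row $j$ precedes row $j+1$. The first $K$ cells of this diagram, or all of them if $|a|\le K$, form the diagram of a vector $H(a)$, the \emph{head} of $a$. The \emph{tail} of $a$ is $T(a)=a-H(a)$.

\begin{lemma}\label{lem:head}
Let $a,b\in\N^m$ and $r\in\N$.
\begin{enumerate}
\item $H(a)_i\ge\min\{a_i,E\}$ and $T^r(a)_i\le\max\{a_i-r,0\}$ for all $i$.
\item The vector $a$ is standard if and only if $H(a)$ is standard.
\item $H(a+b)=H(a+H(b))$.
\item If $|a-b|\le r$ then, for every $j\ge0$, the vector $T^j(b)-T^{j+r}(a)$ lies in $\N^m$ and has norm at most $r(K+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first $E$ rows contain at most $K$ cells, which gives the first inequality. The second follows since $E\ge1$.

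(2) If $a$ is standard, so is $H(a)\le a$. Otherwise $a$ lies above a minimal non-standard vector, and by (1) so does $H(a)$.

(3) The diagram of $a+H(b)$ is contained in that of $a+b$. Let $(j,i)$ be a cell of the second that is not in the first. Then $H(b)_i<b_i$ and $j\ge H(b)_i+1$. The cell $(H(b)_i+1,i)$ of $b$ lies outside $H(b)$, so it is preceded by $K$ cells of $b$. These are cells of $a+b$ that precede $(j,i)$. Thus removing all such cells $(j,i)$ does not change the head.

(4) Add one cell to a diagram. The new cell either stays outside the head, or joins the head, or joins it and displaces one other cell. The tail changes by a unit vector, by zero, or by a unit vector, respectively. It follows that $|T(a)-T(b)|\le|a-b|$, and so $|T^j(a)-T^j(b)|\le r$. By (1),
\[
T^{j+r}(a)_i\le\max\{T^j(a)_i-r,0\}\le T^j(b)_i .
\]
The bound on the norm follows from $|T^j(a)-T^{j+r}(a)|\le rK$.
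\end{proof}

\subsection{Normal words}

For each $g\in M\setminus\{1\}$ take a symbol $c_g$ representing $g$, and let $c_1$ denote the empty word. Put
\[
\Sigma=\{c_g: g\ne1,\ |\st(g)|\le K\}.
\]
This finite alphabet represents the non-identity elements of length at most $N=Kd$ over $X$.

\begin{definition}\label{def:nf}
Let $g\in M$ and $a=\st(g)$. Put $k=\lceil|a|/K\rceil$ and $a^{(j)}=H(T^{j-1}(a))$, so that $a=a^{(1)}+\dots+a^{(k)}$. Let $g=g_1\cdots g_k$ be the unique factorization with $\sh(g_j)=\pi(a^{(j)})$. The \emph{normal form} of $g$ is $\nf(g)=c_{g_1}\cdots c_{g_k}$. Words of this form are \emph{normal}, and $L$ is the set of normal words.
\end{definition}

For $j\le k$ the vector $a^{(j)}$ is non-zero, and it is standard because $a^{(j)}\le a$. So $\st(g_j)=a^{(j)}$ and $c_{g_j}\in\Sigma$. Thus $L\subseteq\Sigma^*$ contains exactly one representative of each element of $M$. By \eqref{eq:subadd}, normal words are \emph{geodesic}: no shorter word over $\Sigma$ represents the same element.

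Every letter is normal. By definition, a word $c_xc_y$ over $\Sigma$ is normal if and only if
\begin{equation}\label{eq:pair}
\st(xy)=\st(x)+\st(y)\quad\text{and}\quad H(\st(x)+\st(y))=\st(x).
\end{equation}

\begin{proposition}\label{prop:local}
A word over $\Sigma$ is normal if and only if all its factors of length two are normal. In particular, $L$ is regular.
\end{proposition}

\begin{proof}
Consider a normal word, with the notation of Definition~\ref{def:nf}. The product $g_jg_{j+1}$ is Cartan and $a^{(j)}+a^{(j+1)}\le a$ is standard. So $\st(g_jg_{j+1})=a^{(j)}+a^{(j+1)}$. By Lemma~\ref{lem:head}(3),
\[
H(a^{(j)}+a^{(j+1)})=H(a^{(j)}+T^j(a))=H(T^{j-1}(a))=a^{(j)}.
\]
Hence \eqref{eq:pair} holds for $c_{g_j}c_{g_{j+1}}$.

Conversely, let $c_{g_1}\cdots c_{g_k}$ be a word whose adjacent pairs satisfy \eqref{eq:pair}. Put $a^{(j)}=\st(g_j)$ and $a=\sum_ja^{(j)}$. Lemma~\ref{lem:head}(3) and downward induction on $j$ give $H(a^{(j)}+\dots+a^{(k)})=a^{(j)}$. So $a^{(j)}=H(T^{j-1}(a))$ for all $j$. In particular $H(a)$ is standard, and so is $a$ by Lemma~\ref{lem:head}(2).

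By \eqref{eq:pair} and Lemma~\ref{lem:head}(1), $a^{(j+1)}_i>0$ implies $a^{(j)}_i>0$. Since the $\lambda_i$ are dominant, $\supp\sh(g_{j+1})\subseteq\supp\sh(g_j)$. Each $g_jg_{j+1}$ is Cartan, so $g=g_1\cdots g_k$ is Cartan by Lemma~\ref{lem:nested}. Hence $\st(g)=a$, and the word is $\nf(g)$.
\end{proof}

\section{Constructing the rewriting system}

\subsection{Preliminaries}

A rewriting system is \emph{noetherian} if it has no infinite sequence of reductions. It is \emph{confluent} if any two words obtained by reducing one word can be reduced to a common word, and \emph{complete} if it is both noetherian and confluent. See \cite{BO} for background.

\subsection{Construction}

Let $\cR$ be the finite set of rules
\[
c_xc_y\to\nf(xy)\qquad(c_x,c_y\in\Sigma,\ c_xc_y\notin L).
\]
Normal words are geodesic, so every right-hand side has length at most two.

\begin{lemma}\label{lem:noetherian}
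There is a well-order on $\Sigma^*$, compatible with concatenation, that is decreased by every rule of $\cR$.
\end{lemma}

\begin{proof}
Order $\Sigma$ as follows. If $\st(x)\neq\st(y)$, put $c_x$ before $c_y$ when the first cell at which their diagrams differ belongs to $\st(x)$. Break ties arbitrarily. Let $\theta$ be the sum of the positive coroots. It takes non-negative integer values on $S$ and positive values on simple roots. For $w=c_{g_1}\cdots c_{g_k}$ put $A(w)=\sum_j\st(g_j)$. Compare words first by $\langle\pi(A(w)),\theta\rangle$, then by $A(w)$ under $\prec$, then by length, and finally lexicographically. This is a well-order compatible with concatenation.

Consider a rule $c_xc_y\to w$. Put $a=\st(x)$ and $b=\st(y)$, and note that $A(w)=\st(xy)$. If $xy$ is not Cartan, the first quantity decreases by Lemma~\ref{lem:cartan}(1). If $xy$ is Cartan, the first quantity is unchanged and $\st(xy)\preceq a+b$. So we may assume that $\st(xy)=a+b$ and $|w|=2$. The first letter of $w$ then has standard vector $H(a+b)$, which differs from $a$ by \eqref{eq:pair}.

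Consider the first cell at which $a$ and $H(a+b)$ differ. If it belonged to $a$, it would be a cell of $a+b$ outside the head. It would then be preceded by all $K$ cells of $H(a+b)$, and these would belong to $a$. This contradicts $|a|\le K$. So the cell belongs to $H(a+b)$, and $w$ is lexicographically smaller than $c_xc_y$.
\end{proof}

\begin{theorem}\label{thm:rewriting}
Let $X$ be the crystal of a finite-dimensional representation of a connected complex reductive group. Then $(\Sigma,\cR)$ is a finite complete rewriting system presenting $\Pl(X)$. Every rule replaces two letters by at most two letters. The irreducible words are the normal words, and they are geodesic.
\end{theorem}

\begin{proof}
The system is noetherian by Lemma~\ref{lem:noetherian}. Its irreducible words are the normal words by Proposition~\ref{prop:local}. Every rule holds in $M$, so every word representing $g$ reduces to $\nf(g)$. Hence the system is confluent and presents $M$.
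\end{proof}

The theorems of Squier, Otto and Kobayashi \cite{SOK} and of Anick \cite{Ani}, together with Lemma~\ref{lem:noetherian}, give the following.

\begin{corollary}
The monoid $\Pl(X)$ has finite derivation type and is of type left and right $\mathrm{FP}_\infty$. Its algebra over any field has a finite Gr\"obner--Shirshov basis with quadratic leading terms.
\end{corollary}

\section{Biautomaticity lemmata}

\subsection{Transducers}

A \emph{transducer} is a finite automaton whose transitions are labelled by pairs of words. The relations accepted by transducers are called \emph{rational}. They are closed under inversion, composition, homomorphic images, and intersection with products of two regular languages \cite{Ber}.

By Lemmata~\ref{lem:cartan}(4) and~\ref{lem:proximity}, we can fix an integer $r\ge1$ such that
\begin{equation}\label{eq:r}
|\st(gx)-\st(g)|\le r\quad\text{and}\quad|\st(xg)-\st(g)|\le r
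\end{equation}
for all $g\in M$ and $c_x\in\Sigma$. We also take $r$ to be an upper bound for all $\epsilon_i(x)$ and $\varphi_i(x)$ with $c_x\in\Sigma$. Put
\[
\Omega=\{g\in M:|\st(g)|\le2r(K+1)\}.
\]
This set is finite. It contains every element of shape $\pi(b)$ with $|b|\le 2r(K+1)$. By \eqref{eq:subadd}, it also contains every product of at most $2r$ generators from $\Sigma$.

One transducer will serve for all multiplications. Its set of states is $\Omega$, and $1$ is the only initial state and the only final state. It has a transition
\[
s\xrightarrow{(c_y,\,c_z)}s'\qquad\text{whenever } s,s',y,z\in\Omega\text{ and }sy=zs'\text{ in }M.
\]
Let $\Lambda$ be the relation it accepts. Along a path from $1$ to $s$ with labels $(c_{y_j},c_{z_j})$ we have $y_1\cdots y_k=z_1\cdots z_ks$, by induction on $k$. So \emph{words related by $\Lambda$ represent the same element of $M$}.

The next two lemmata share the following notation. Let $c_x\in\Sigma$ and $g\in M$, and let $g'$ be $xg$ or $gx$. Put
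\[
a=\st(g),\quad a'=\st(g'),\quad u=\nf(g),\quad v=\nf(g'),\quad n=\max\{|u|,|v|\}.
\]
Let $g_1,g_2,\dots$ and $g'_1,g'_2,\dots$ be the factors of $u$ and $v$, continued by copies of $1$. Thus $\sh(g_1\cdots g_j)=\pi(a-T^j(a))$ for all $j$, and similarly for $g'$.

By Lemma~\ref{lem:head}(1), $T^r(a)_i>0$ implies $a_i-T^r(a)_i\ge r$. Since the $\lambda_i$ are dominant,
\begin{equation}\label{eq:deep}
\pair{\pi(a-T^r(a))}{i}\ge r\qquad\text{for all }i\in\supp\pi(T^r(a)).
\end{equation}
So Lemma~\ref{lem:absorb} applies whenever $\sh(q)=\pi(a-T^r(a))$ and $\sh(p)=\pi(T^r(a))$.

\subsection{Left-multiplication by transducer}

\begin{lemma}\label{lem:left}
If $g'=xg$, then $(c_xu,v)$ is accepted along a path with at most $n+r+1$ transitions.
\end{lemma}

\begin{proof}
Put $y_0=xg_1\cdots g_r$. By \eqref{eq:deep} and Lemma~\ref{lem:absorb}(2), both factorizations
\[
g'=y_0\,g_{r+1}\cdots g_{r+n}=g'_1\cdots g'_n\cdot1
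\]
are Cartan. The differences in Lemma~\ref{lem:ladder} are
\[
\kappa_j=\pi(a')-\pi(T^{r+j}(a))-\pi(a'-T^j(a'))=\pi\bigl(T^j(a')-T^{r+j}(a)\bigr).
\]
By \eqref{eq:r} and Lemma~\ref{lem:head}(4), the last vector lies in $\N^m$ and has norm at most $r(K+1)$. So Lemma~\ref{lem:ladder} applies, and the elements $s_j$ lie in $\Omega$. They give a path from $y_0$ to $1$ labelled by $(c_{g_{r+1}}\cdots c_{g_{r+n}},v)$. Precede it by the path through the states $1,x,xg_1,\dots,y_0$, which reads $c_xc_{g_1}\cdots c_{g_r}$ on the first tape and nothing on the second.
\end{proof}

\subsection{Right-multiplication by transducer}

Here the factor that interacts with $x$ must first be moved to the right-hand end of the word.

\begin{lemma}\label{lem:right}
If $g'=gx$, then there is a word $w$ such that $(uc_x,w)$ and $(v,w)$ are both accepted, along paths with at most $n+2r+1$ transitions.
\end{lemma}

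\begin{proof}
Put $q_0=g_1\cdots g_r$. By Lemma~\ref{lem:cartan}(2) there are Cartan factorizations
\[
g=q_0\,g_{r+1}\cdots g_{r+n}=p_1\cdots p_n\,q
\]
with $\sh(p_j)=\sh(g_{r+j})$ and $\sh(q)=\sh(q_0)$. The elements $p_j$, $q$ and $qx$ lie in $\Omega$. Put $w=c_{p_1}\cdots c_{p_n}c_{qx}$.

For these two factorizations, every difference $\kappa_j$ equals $\sh(q_0)$. So Lemma~\ref{lem:ladder} gives a path from $q_0$ to $q$ labelled by $(c_{g_{r+1}}\cdots c_{g_{r+n}},\,c_{p_1}\cdots c_{p_n})$. Precede it by the path through $1,g_1,\dots,q_0$, and follow it by the transition from $q$ to $1$ labelled by $(c_x,c_{qx})$. The resulting path accepts $(uc_x,w)$.

By \eqref{eq:deep} and Lemma~\ref{lem:absorb}(1), both factorizations
\[
g'=(g'_1\cdots g'_{2r})\,g'_{2r+1}\cdots g'_{2r+n}=p_1\cdots p_n\,(qx)
\]
are Cartan. This time the differences are
\begin{align*}
\kappa_j&=\pi\bigl(a'-T^{2r+j}(a')\bigr)-\pi\bigl(T^r(a)-T^{r+j}(a)\bigr)\\
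&=\pi\bigl(a'-T^r(a)\bigr)+\pi\bigl(T^{r+j}(a)-T^{2r+j}(a')\bigr).
\end{align*}
By \eqref{eq:r} and Lemma~\ref{lem:head}(4), both vectors in the last line lie in $\N^m$ and have norm at most $r(K+1)$. So Lemma~\ref{lem:ladder} gives a path from $g'_1\cdots g'_{2r}$ to $qx$ labelled by $(c_{g'_{2r+1}}\cdots c_{g'_{2r+n}},\,c_{p_1}\cdots c_{p_n})$. Precede it by the path through $1,g'_1,\dots,g'_1\cdots g'_{2r}$, and follow it by the transition from $qx$ to $1$ labelled by $(c_1,c_{qx})$. The resulting path accepts $(v,w)$.
\end{proof}

\section{Building the biautomatic structure}\label{sec:building}

\subsection{Preliminaries}

A pair of words can be read as a single word of pairs of letters, after the shorter word is padded on the right or on the left with a new symbol. Let $A$ be a finite generating set for a monoid, and let $L\subseteq A^*$ be a regular language that represents every element. For $c$ a letter of $A$ or the empty word, put
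\begin{align*}
L_c&=\{(u,v)\in L\times L: uc\text{ and }v\text{ represent the same element}\},\\
{}_cL&=\{(u,v)\in L\times L: cu\text{ and }v\text{ represent the same element}\}.
\end{align*}
The pair $(A,L)$ is an \emph{automatic structure} if every $L_c$ is regular when padded on the right \cite{CRRT}. It is a \emph{biautomatic structure} if every $L_c$ and every ${}_cL$ is regular under both paddings. This is the strong notion used in \cite{CGM19}. As there, we use the following criterion.

\begin{proposition}[{\cite[Corollary~2.5]{FS}, \cite[Proposition~4]{HT}}]\label{prop:bounded}
If a relation is rational and the lengths of related words differ by a bounded amount, then it is regular under both paddings.
\end{proposition}

\subsection{Construction}

\begin{theorem}\label{thm:biautomatic}
Let $X$ be the crystal of a finite-dimensional representation of a connected complex reductive group. Then $\Pl(X)$ is biautomatic. The alphabet $\Sigma$ and the language $L$ of irreducible words of Theorem~\ref{thm:rewriting} form a biautomatic structure.
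\end{theorem}

\begin{proof}
The language $L$ is regular and contains exactly one representative of each element. So the relations for the empty word are the diagonal of $L$, which is regular. Let $c_x\in\Sigma$. Words related by $\Lambda$ are equal in $M$, so Lemmata~\ref{lem:left} and~\ref{lem:right} give
\begin{align*}
{}_{c_x}L&=\{(u,v)\in L\times L:(c_xu,v)\in\Lambda\},\\
L_{c_x}&=\{(u,v)\in L\times L:(uc_x,w),(v,w)\in\Lambda\text{ for some }w\}.
\end{align*}
Both relations are therefore rational. Since $|\nf(g)|=\lceil|\st(g)|/K\rceil$, it follows from \eqref{eq:r} that related words differ in length by at most $r$. Now apply Proposition~\ref{prop:bounded}.
\end{proof}

The \emph{Dehn function} of a finite presentation sends $n$ to the least number of applications of relations that suffices to connect any two equal words of length at most $n$.

\begin{corollary}\label{cor:dehn}
The Dehn function of $\langle\Sigma\mid\cR\rangle$ is $O(n^2)$. It is $\Theta(n^2)$ if $S$ contains two linearly independent weights. This holds whenever $G$ is simple of rank at least two and the representation is non-trivial.
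\end{corollary}

\begin{proof}
There are finitely many transitions $sy=zs'$. For each of them, $\nf(s)\nf(y)$ and $\nf(z)\nf(s')$ are connected by a bounded number of applications of relations. Following the paths of Lemma~\ref{lem:right}, we can therefore connect $\nf(g)c_x$ to $\nf(gx)$ in $O(|\nf(g)|+1)$ steps. Doing this once for each letter connects a word of length $n$ to its normal form in $O(n^2)$ steps.

For the lower bound, take independent $\lambda,\mu\in S_d$ and a rational alternating form $\omega$ on $P$ with $\omega(\lambda,\mu)=1$. Give the word $c_{g_1}\cdots c_{g_k}$ the area $\sum_{j<l}\omega(\wt g_j,\wt g_l)$. Relations preserve weight, so each application changes the area by a bounded amount. The elements $x=b^+_\lambda$ and $y=b^+_\mu$ commute, while $c_x^nc_y^n$ and $c_y^nc_x^n$ have areas $n^2$ and $-n^2$.

Finally, let $G$ be simple of rank at least two, and take $\lambda\in S$ and $i\in\supp\lambda$. Then $b^+_\lambda\otimes\f_ib^+_\lambda$ has highest weight, so $2\lambda-\alpha_i\in S$. This weight is independent of $\lambda$, since neither $\alpha_i$ nor $-\alpha_i$ is dominant.
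\end{proof}

\subsection{The word problem}

Automaticity gives a quadratic-time solution to the word problem \cite[Corollary~3.7]{CRRT}. In \cite[\S~7.2]{CGM19} this is used to decide two questions about crystal graphs in quadratic time. Both can be decided in linear time, which is optimal.

\begin{theorem}\label{thm:linear}
Let $X$ be a normal crystal basis. Given $u,v\in X^*$, a deterministic multitape Turing machine can decide in time $O(|u|+|v|)$ whether $u\sim v$, and whether $u$ and $v$ lie in isomorphic components. Both questions can also be decided in logarithmic space.
\end{theorem}

\begin{proof}
Write $\e_i^{\max}u=\e_i^{\epsilon_i(u)}u$, and fix a reduced word $(i_1,\dots,i_t)$ for $w_0$. Put
\[
u_0=u,\qquad n_j(u)=\epsilon_{i_j}(u_{j-1}),\qquad u_j=\e_{i_j}^{\max}u_{j-1}.
\]
In a normal crystal, $u_t$ always has highest weight \cite[\S~3.2]{Kas93}, \cite[\S~1]{Lit98}. Hence
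\[
\sh(u)=\wt(u)+\textstyle\sum_jn_j(u)\alpha_{i_j},\qquad u=\f_{i_1}^{\,n_1(u)}\cdots\f_{i_t}^{\,n_t(u)}u_t .
\]
So $u\sim v$ if and only if $\wt(u)=\wt(v)$ and $n_j(u)=n_j(v)$ for all $j$. The components are isomorphic if and only if $\sh(u)=\sh(v)$.

For a word $w$ and a letter $x$, the signature rule gives
\[
\e_i^{\max}(wx)=(\e_i^{\max}w)(\e_i^kx),\qquad k=\max\{0,\epsilon_i(x)-\varphi_i(w)\},
\]
and $\epsilon_i(wx)=\epsilon_i(w)+k$. Thus $\e_i^{\max}$ can be computed letter by letter with one counter, which holds $\varphi_i(w)$ and is updated by \eqref{eq:tensor}. Each letter requires only a comparison of the counter with a bounded number and a bounded change to it.

Chain $t$ such devices, each passing its output letter to the next. Run one chain on $u$ and another on $v$. In further signed counters, accumulate the coordinates of $\wt(u)-\wt(v)$, of $\sh(u)-\sh(v)$, and of $(n_j(u)-n_j(v))_j$. At the end, test the relevant counters for zero. The number of counters is fixed. Stored in unary on separate tapes, they need a bounded number of steps per letter. Stored in binary, they need logarithmic space.
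\end{proof}

\section{A crystal monoid that is neither finitely presented nor automatic}

We now show that normality cannot be weakened to seminormality. When $|I|\le1$ every seminormal crystal basis is normal, so an example needs at least two labels. Two are enough.

\subsection{Construction}

Take $G=\mathrm{SL}_2\times\mathrm{SL}_2\times(\C^\times)^3$. Then $P=\Z^2\oplus\Z^3$, with $\alpha_1=(2,0;0)$ and $\alpha_2=(0,2;0)$. Let $X=X_1\sqcup X_2\sqcup X_3$, where $X_1$ is the single edge $s\xrightarrow{1}t$. For $k\in\{2,3\}$, the graph $X_k$ has its own vertices
\[
l_1,l_0,l_{-1},\qquad r_1,r_0,r_{-1},\qquad y_k,y_{k-1},\dots,y_{-k},\qquad o,
\]
and the edges
\begin{gather*}
l_1\xrightarrow{1}y_1\xrightarrow{1}r_1,\qquad l_0\xrightarrow{1}o\xrightarrow{1}r_0,\qquad l_{-1}\xrightarrow{1}y_{-1}\xrightarrow{1}r_{-1},\\
l_1\xrightarrow{2}l_0\xrightarrow{2}l_{-1},\qquad r_1\xrightarrow{2}r_0\xrightarrow{2}r_{-1},\qquad y_k\xrightarrow{2}y_{k-1}\xrightarrow{2}\cdots\xrightarrow{2}y_{-k}.
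\end{gather*}
The first two coordinates of the weight are as follows:
\[
\begin{array}{cccccc}
s&t&l_j&r_j&y_j&o\\\hline
(1,0)&(-1,0)&(2,2j)&(-2,2j)&(0,2j)&(0,0)
\end{array}
\]
On $X_k$, for $k=1,2,3$, the last three coordinates form the $k$-th unit vector. By inspection, $X$ is seminormal. It has $28$ vertices.

Write $a$ and $b$ for the vertices $o$ of $X_2$ and $X_3$. Each has $1$-signature ${-}{+}$ and empty $2$-signature. Call the vertex $y_k$ of $X_k$ its \emph{top}. Its $1$-signature is empty and its $2$-signature is ${+}^{2k}$.

Call a word \emph{rigid} if it is the only word in its $\sim$-class. Factors of rigid words are rigid, since $\sim$ is a congruence. If one word in a component is rigid then all are, since the Kashiwara operators are injective and preserve $\sim$.

\begin{lemma}\label{lem:rigid}
For every $w\in\{a,b\}^*$, the words $sw$ and $wt$ are rigid.
\end{lemma}

\begin{proof}
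Consider a word $sw'oh$, where $w'\in\{a,b\}^*$, $o\in X_k$, and $h$ is a word of tops. Apply $\f_1$, $\e_2$, $\e_1$ and $\e_2^{k-1}$ in turn. By the signature rule, each operator acts on the letter in the position of $o$, which changes as follows:
\[
o\mapsto r_0\mapsto r_1\mapsto y_1\mapsto y_k .
\]
Repeating this from right to left shows that $sw$ lies in the same component as a word $z$ consisting of $s$ followed by tops. We show that $z$ is rigid.

Let $v\sim z$. By the last three coordinates of the weight, $v$ and $z$ have the same number of letters from each of $X_1$, $X_2$ and $X_3$. For $k=2,3$, the top is the only vertex of $X_k$ with largest second coordinate. So all letters of $v$ from $X_2\cup X_3$ are tops. The first coordinate then shows that the remaining letter is $s$. Thus $v$ is a rearrangement of $z$.

Put $v_j=\f_2^{\,j}v$ for $0\le j\le\varphi_2(v)$. The numbers
\[
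\epsilon_1(v_j)\qquad\text{and}\qquad\delta_j=\epsilon_2(v_j)-\epsilon_2(\f_1v_j)
\]
depend only on the $\sim$-class of $v$. As $j$ increases, the tops are lowered from $y_k$ to $y_{-k}$, one after another from left to right. There are two cases.
\begin{itemize}
\item No letter of $v_j$ is $y_{1}$ or $y_{-1}$. Then only $s$ has non-empty $1$-signature. So $\f_1$ acts on $s$, and $\epsilon_1(v_j)=\delta_j=0$.
\item One letter of $v_j$ is $y_{\pm1}\in X_k$. The $1$-signature is ${+}{-}{+}$ if $s$ precedes this letter, and ${-}{+}{+}$ otherwise. So $\epsilon_1(v_j)$ is $0$ or $1$ accordingly. In both cases $\f_1$ changes $y_{\pm1}$ to $r_{\pm1}$. No cancellation occurs in the $2$-signatures, so $\delta_j=\epsilon_2(y_{\pm1})-\epsilon_2(r_{\pm1})=k-1$.
\end{itemize}
The non-zero $\delta_j$ thus list the number $k-1$ twice for each top, from left to right. So the tops occur in the same order in $v$ and $z$. For $z$, every $\epsilon_1(\f_2^{\,j}z)$ is zero, so $s$ also precedes every top in $v$. Hence $v=z$, and $sw$ is rigid.

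Finally, the involution
\[
s\leftrightarrow t,\qquad l_j\leftrightarrow r_{-j},\qquad y_j\leftrightarrow y_{-j},\qquad o\leftrightarrow o
\]
reverses all edges of $X$. It negates the first two coordinates of the weight and fixes the others. Its extension to an anti-automorphism of $X^*$ interchanges $\e_i$ and $\f_i$, and so preserves $\sim$. It sends the words $sw$ to the words $wt$, which are therefore rigid.
\end{proof}

\begin{lemma}\label{lem:frozen}
For $w,w'\in\{a,b\}^*$, we have $swt\sim sw't$ if and only if $w'$ is a rearrangement of $w$.
\end{lemma}

\begin{proof}
The $1$-signature of $swt$ is ${+}({-}{+})^{|w|}{-}$, which cancels completely, and the $2$-signature is empty. So $swt$ and $sw't$ are isolated vertices. They are equivalent exactly when their weights agree.
\end{proof}

\subsection{Failure of finite presentability and automaticity}

\begin{theorem}\label{thm:counter}
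The crystal monoid of the finite seminormal crystal basis $X$ is not finitely presented, and so has no finite complete rewriting system. It is not automatic with respect to any finite generating set.
\end{theorem}

\begin{proof}
For $n\ge1$, the distinct words $sa^nbt$ and $sba^nt$ are equivalent by Lemma~\ref{lem:frozen}. Every proper factor of $sa^nbt$ is rigid by Lemma~\ref{lem:rigid}. So every presentation over $X$ has a relation with one side equal to $sa^nbt$, for each $n$. Finite presentability does not depend on the finite generating set, so $\Pl(X)$ is not finitely presented.

Suppose that $(A,L)$ is an automatic structure. The relations $L_c$ are rational. By composition and inversion, so is the set of pairs $(u,v)\in L\times L$ with $ut=vt$ in $\Pl(X)$. Apply to both coordinates a homomorphism $A^*\to X^*$ that sends each letter to a word representing the same element. Then intersect with $sa^*b^*\times sb^*a^*$. By Lemma~\ref{lem:rigid}, each word $sw$ with $w\in\{a,b\}^*$ is the image of its representatives in $L$. So by Lemma~\ref{lem:frozen} the rational relation we obtain is
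\[
Q=\{(sa^ib^j,\;sb^ja^i):i,j\ge0\}.
\]

Take a transducer for $Q$ in which each transition reads at most one letter in total. Let $n$ exceed its number of states, and consider an accepting path for $(sa^nb^n,sb^na^n)$. Suppose that the last $a$ on the first tape is read before the last $b$ on the second. Then the path contains a loop that reads at least one $a$ on the first tape and no $a$ on the second. Deleting this loop gives an accepted pair outside $Q$. In the other case, the same argument applies with the two tapes and the letters $a$ and $b$ interchanged. This contradiction completes the proof.
\end{proof}

\end{document}
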